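\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{klemma}{Key Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Cnf}{\operatorname{Conf}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\mub}{\bar{\mu}_{123}}
\newcommand{\Orb}{\bar{\mathscr{O}}}

\title[Third order helicity via spanning surfaces]{The third order helicity of magnetic fields\\ via spanning surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Komendarczyk's theorem that the average asymptotic Milnor $\mub$-invariant of volume preserving fields on three unlinked handlebodies in $\R^3$ exists, equals an integral of Green forms, and is invariant under deformations. The integral formula for $\mub$ behind the theorem is derived from Milnor's definition by applying Stokes' theorem to the product of two link components with a surface spanning the third. This also determines the sign in the formula. The rest follows from the K\"unneth formula and Birkhoff's ergodic theorem.
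\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

In \cite{Kom2} Komendarczyk expressed the third order helicity $\mathsf{H}_{123}(B;\T)$ of volume preserving vector fields on unlinked handlebodies in $\R^3$ as an integral over a domain in the configuration space $\Cnf_3(\R^3)$. Helicity invariants matter in ideal magnetohydrodynamics because they are conserved while the field is carried by the plasma. The classical one \cite{Woltjer} is an average linking number of orbits \cite{Arnold}, and $\mathsf{H}_{123}$ is its analogue for Milnor's triple linking number $\mub$. Earlier versions were obtained for flux tubes \cite{Berger,LS} and for handlebodies in $S^3$ \cite{Kom1}.

The purpose of this note is to give a simpler proof of the main theorem of \cite{Kom2}, stated below as Theorem~\ref{th:main}. The difficulty of that theorem lies in showing that a certain integral over the $3$-torus equals $\mub$. In \cite{Kom2} the integral is evaluated on Whitehead products in $\pi_3(\Cnf_3(\R^3))$. The map associated with the link is then identified with a multiple of such a product, either by a theorem of Koschorke \cite{Koschorke} or by comparison with links in $S^3$ \cite{Kom1,D1}. The short proof of the spherical statement in \cite{Kom1} rests in turn on Milnor's classification of $3$-component links up to link homotopy, and on a diagrammatic computation for a model of the Borromean rings. Later work gives another homotopy theoretic proof of Koschorke's theorem \cite{CKS}, and another Euclidean formula, again deduced from the spherical case \cite{D2}.

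We evaluate the integral directly, on an arbitrary link $L$ with vanishing linking numbers. The third component bounds a surface $\Sigma$ in the complement of the other two, so the $3$-torus bounds $S^1\times S^1\times\Sigma$ in the configuration space. Stokes' theorem turns the integral into a cup product on $\Sigma$, and this cup product is the commutator count which defines $\mub$. No higher homotopy groups, classification of links or model computations are needed. The dynamical part also shortens: the integrand is cohomologous to a sum of products of closed $1$-forms, so Birkhoff's theorem replaces the multiparameter ergodic theorem, and invariance can be read off from the resulting formula.

Several ingredients are borrowed. Lemma~\ref{lem:surface}, which we prove in full, is a form of Cochran's description of $\mub$ by triple points of Seifert surfaces \cite{Cochran,MM}. Our use of Stokes' theorem is modeled on the evaluation of Hopf type integrals on Whitehead products in \cite{Haefliger,Kom2}, where the filling is $D^2\times D^2$; the change is to take a filling supplied by the link itself. Time averages of closed $1$-forms are Schwartzman's asymptotic cycles \cite{Schwartzman}, and formulas for $\mathsf{H}_{123}$ in terms of fluxes appear in \cite{LS,Kom1}.

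Section~\ref{sec:2} contains the definitions, the theorem and the integral formula for $\mub$, which we call the Key Lemma as in \cite{Kom2}. Section~\ref{sec:3} deduces the theorem from the Key Lemma, and Section~\ref{sec:4} proves the Key Lemma. The appendix verifies the classical relation among Green forms that enters the statement. The energy estimate of \cite{Kom2} is a separate application and is not treated here.

\section{Statement of results}\label{sec:2}

Put $S^1=\R/\Z$. A link $L=\{L_1,L_2,L_3\}$ consists of three smooth embeddings $L_i:S^1\to\R^3$ with disjoint images. It is called \emph{Borromean} if its pairwise linking numbers vanish. We recall Milnor's definition of $\mub(L)$ for such a link \cite{Milnor}. Let $\pi$ be the link group, and choose meridians $m_1,m_2,m_3\in\pi$ with $\lk(L_i,m_j)=\delta_{ij}$. Modulo $[\pi,[\pi,\pi]]$ the longitude of $L_3$ is a word $w$ in these meridians. The integer $\mub(L)$ is the coefficient of $X_1X_2$ in the Magnus expansion of $w$, that is, in the noncommutative power series obtained by substituting $1+X_i$ for $m_i$.

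Three pairwise disjoint compact handlebodies $\T_1,\T_2,\T_3\subset\R^3$ with smooth boundary are \emph{unlinked} if $\lk(K,K')=0$ for all loops $K\subset\T_i$ and $K'\subset\T_j$ with $i\ne j$. We write $\T=\T_1\times\T_2\times\T_3$. Let $\nu_i$ be positive volume forms on $\R^3$, and let $B_i$ be a smooth vector field on $\T_i$, tangent to $\partial\T_i$, whose flow $\Phi_i$ preserves $\nu_i$. Equivalently,
\begin{equation}\label{eq:fields}
 \iota_{B_i}\nu_i\ \text{ is closed and pulls back to zero on }\partial\T_i .
\end{equation}

A \emph{system of short paths} assigns to each pair of points of $\T_i$ a path in $\T_i$ joining them, with a uniform bound on the lengths. The \emph{closed up orbit} $\Orb^{B_i}_T(x)$ follows $\Phi_i(x,t)$ for $0\le t\le T$ and returns to $x$ along the short path. Such a loop need not be smooth or embedded. As usual, $\mub$ of three such loops is computed after a homotopy of each, within its own handlebody, to a smooth knot. Formula \eqref{eq:trilinear} below shows that the choice of homotopy is irrelevant.

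\begin{definition}[\cite{Kom2}]\label{def:H}
Suppose that the limit
\[
 \bar m_B(x,y,z)=\lim_{T\to\infty}\frac1{T^3}\,
 \mub\bigl(\Orb^{B_1}_T(x),\Orb^{B_2}_T(y),\Orb^{B_3}_T(z)\bigr)
\]
exists almost everywhere on $\T$, is integrable, and does not depend on the system of short paths. Then the third order helicity of $B=(B_1,B_2,B_3)$ is said to exist, and it is given by
\[
 \mathsf{H}_{123}(B;\T)=\int_\T \bar m_B\;\nu_1\wedge\nu_2\wedge\nu_3 .
\]
\end{definition}

Let $\omega$ be the pullback to $\R^3\setminus\{0\}$, under radial projection, of the standard area form of $S^2$ scaled to have total area $1$. On the space $\Cnf_3(\R^3)$ of triples $(x_1,x_2,x_3)$ of distinct points we have the closed \emph{Green forms} $\omega_{i,j}=\omega(x_i-x_j)=-\omega_{j,i}$. Gauss's formula, for disjoint smooth loops $K$ and $K'$, reads
\begin{equation}\label{eq:gauss}
 \lk(K,K')=\int_{(x,y)\in K\times K'}\omega(y-x).
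\end{equation}
There is a smooth $3$-form $\phi$ on $\Cnf_3(\R^3)$ such that
\begin{equation}\label{eq:phi}
 d\phi=\omega_{1,2}\wedge\omega_{2,3}+\omega_{2,3}\wedge\omega_{3,1}+\omega_{3,1}\wedge\omega_{1,2};
\end{equation}
see \cite{CLM} or the appendix. We fix any such form.

If the handlebodies are unlinked, the Green forms are exact on $\T$. Indeed, $H_2(\T)$ is spanned by products of two loops lying in different handlebodies, and on these all periods vanish by \eqref{eq:gauss}. Choose any $1$-forms $\eta_{i,j}$ on $\T$ with $d\eta_{i,j}=\omega_{i,j}$, and put
\begin{equation}\label{eq:Omega}
 \Omega=\omega_{1,2}\wedge\eta_{2,3}+\omega_{2,3}\wedge\eta_{3,1}+\omega_{3,1}\wedge\eta_{1,2}-\phi .
\end{equation}
By \eqref{eq:phi} this $3$-form is closed.

\begin{theorem}[{\cite[Theorem 2.2]{Kom2}}]\label{th:main}
For unlinked handlebodies $\T_i$ and fields $B_i$ as above, let
\[
 \mathcal J=\int_\T\Omega\wedge\iota_{B_1}\nu_1\wedge\iota_{B_2}\nu_2\wedge\iota_{B_3}\nu_3 .
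\]
\begin{itemize}
\item[$(i)$] The helicity $\mathsf{H}_{123}(B;\T)$ exists, and $\mathsf{H}_{123}(B;\T)=\mathcal J$.
\item[$(ii)$] The value of $\mathcal J$ does not change when the $2$-forms $\iota_{B_i}\nu_i$ and their domains are pushed forward by an orientation preserving diffeomorphism of $\R^3$. In particular, $\mathcal J$ is invariant under the action of $\mathrm{Diff}_0(\R^3)$ on these forms, and under the action of its volume preserving subgroup $\mathrm{SDiff}_0(\R^3)$ on the fields $B_i$.
\end{itemize}
\end{theorem}

\begin{remark}
It matters that $\phi$ is defined on the whole configuration space, as in \cite[Section 4.1]{Kom2}. A primitive chosen only on $\T$ could be altered by an arbitrary closed $3$-form, which would in general change $\mathcal J$.
\end{remark}

The topological content of the theorem is the following formula, which appears in \cite{Kom2} with an undetermined sign.

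\begin{klemma}
Let $L$ be a Borromean link and let
\[
 F_L=L_1\times L_2\times L_3:(S^1)^3\longrightarrow\Cnf_3(\R^3).
\]
For any $1$-forms $\eta_{i,j}$ on $(S^1)^3$ with $d\eta_{i,j}=F_L^*\omega_{i,j}$,
\begin{equation}\label{eq:key}
 \mub(L)=\int_{(S^1)^3}\bigl(F_L^*\omega_{1,2}\wedge\eta_{2,3}+F_L^*\omega_{2,3}\wedge\eta_{3,1}+F_L^*\omega_{3,1}\wedge\eta_{1,2}-F_L^*\phi\bigr).
\end{equation}
\end{klemma}

\section{Proof of Theorem \ref{th:main}}\label{sec:3}

We use the ordinary ergodic theorem for a single flow.

\begin{theorem}[Birkhoff \cite{Birkhoff}]\label{th:birkhoff}
Let $\Phi$ be a smooth flow on a compact manifold, possibly with boundary, preserving a volume form $\nu$, and let $h$ be a continuous function. Then
\[
 \bar h(x)=\lim_{T\to\infty}\frac1T\int_0^T h(\Phi(x,t))\,dt
\]
exists almost everywhere, is bounded and measurable, and satisfies $\int\bar h\,\nu=\int h\,\nu$.
\end{theorem}

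\begin{proof}[Proof of Theorem \ref{th:main}]
For each $i$ choose smooth knots $K^i_p\subset\T_i$ forming a basis of $H_1(\T_i)$, and closed $1$-forms $\theta^i_p$ on $\T_i$ with $\int_{K^i_q}\theta^i_p=\delta_{pq}$. A handlebody has no cohomology above degree one. By the K\"unneth formula there are therefore constants $c_{pqr}$ and a $2$-form $\xi$ on $\T$ with
\begin{equation}\label{eq:kunneth}
 \Omega=\sum_{p,q,r}c_{pqr}\,\theta^1_p\wedge\theta^2_q\wedge\theta^3_r+d\xi .
\end{equation}

Any link $L$ with $L_i\subset\T_i$ is Borromean. Integrating \eqref{eq:kunneth} over $F_L$ and applying the Key Lemma with the potentials $F_L^*\eta_{i,j}$, we get
\begin{equation}\label{eq:trilinear}
 \mub(L)=\sum_{p,q,r}c_{pqr}\Bigl(\int_{L_1}\theta^1_p\Bigr)\Bigl(\int_{L_2}\theta^2_q\Bigr)\Bigl(\int_{L_3}\theta^3_r\Bigr).
\end{equation}
In particular $c_{pqr}=\mub(K^1_p,K^2_q,K^3_r)$. The right side of \eqref{eq:trilinear} depends only on the homotopy class of each $L_i$ in $\T_i$, so the formula holds for closed up orbits as well.

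Next substitute \eqref{eq:kunneth} into $\mathcal J$. The term $d\xi$ contributes nothing, by Stokes' theorem and \eqref{eq:fields}. Fubini's theorem gives
\begin{equation}\label{eq:flux}
 \mathcal J=\sum_{p,q,r}c_{pqr}\,\mathcal F^1_p\,\mathcal F^2_q\,\mathcal F^3_r,
 \qquad
 \mathcal F^i_p:=\int_{\T_i}\theta^i_p\wedge\iota_{B_i}\nu_i=\int_{\T_i}h^i_p\,\nu_i,
\end{equation}
where $h^i_p=\theta^i_p(B_i)$.

To prove $(i)$, note that the short paths have bounded length, so
\[
 \int_{\Orb^{B_i}_T(x)}\theta^i_p=\int_0^T h^i_p(\Phi_i(x,t))\,dt+O(1).
\]
Insert this into \eqref{eq:trilinear} and divide by $T^3$. By Theorem~\ref{th:birkhoff} the limit exists almost everywhere and equals
\[
 \bar m_B(x,y,z)=\sum_{p,q,r}c_{pqr}\,\bar h^1_p(x)\,\bar h^2_q(y)\,\bar h^3_r(z).
\]
This function is bounded and measurable, and it does not involve the short paths. Since $\int\bar h^i_p\,\nu_i=\mathcal F^i_p$, its integral is the sum in \eqref{eq:flux}.

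To prove $(ii)$, let $g$ be an orientation preserving diffeomorphism of $\R^3$. The handlebodies $g(\T_i)$ are unlinked, and the forms $g_*(\iota_{B_i}\nu_i)$ satisfy \eqref{eq:fields} on them. Apply \eqref{eq:flux} to these data, using the knots $g(K^i_p)$ and the forms $g_*\theta^i_p$. The numbers $c_{pqr}=\mub(K^1_p,K^2_q,K^3_r)$ are unchanged, because $g$ induces isomorphisms of link groups respecting meridians and longitudes. The fluxes $\mathcal F^i_p$ are unchanged by change of variables. Hence so is $\mathcal J$. If $g$ preserves volume, then $g_*(\iota_{B_i}\nu_i)=\iota_{g_*B_i}\nu_i$, which gives the statement about fields.
\end{proof}

\section{Integral formula for the Milnor \texorpdfstring{$\mub$}{mu123}-invariant}\label{sec:4}

Throughout this section $L$ is a Borromean link and $Y=\R^3\setminus(L_1\cup L_2)$.

\subsection{A surface spanning the third component}

\begin{lemma}\label{lem:surface}
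There are a compact connected oriented surface $\Sigma$ with $\partial\Sigma=S^1$ and a smooth map $f:\Sigma\to Y$ extending $L_3$, with the following property. If $a_1,a_2$ are closed $1$-forms on $\Sigma$ which vanish near $\partial\Sigma$ and satisfy
\begin{equation}\label{eq:periods}
 \int_c a_i=\lk(L_i,f\circ c)\qquad\text{for every smooth loop $c$ in $\Sigma$},
\end{equation}
then $\int_\Sigma a_1\wedge a_2=-\mub(L)$.
\end{lemma}

\begin{proof}
Let $G=\pi_1(Y)$. The natural map $\pi\to G$ kills $m_3$ and sends the longitude of $L_3$ to $L_3$. Deleting $m_3$ from the word $w$ of Section~\ref{sec:2} does not affect the coefficient of $X_1X_2$, and leaves a word in $m_1,m_2$ whose exponent sums are $\lk(L_i,L_3)=0$. In the free group such a word equals a power of $[m_1,m_2]=m_1m_2m_1^{-1}m_2^{-1}$ modulo triple commutators. Up to terms of degree three, the Magnus expansion of a triple commutator is $1$, and that of $[m_1,m_2]$ is $1+X_1X_2-X_2X_1$. So the power is $\mub(L)$, and
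\[
 L_3\equiv[m_1,m_2]^{\mub(L)}\mod [G,[G,G]].
\]
We may thus write $L_3=\prod_{k=1}^n[\alpha_k,\beta_k]$ in $G$, with $n\ge1$, where $|\mub(L)|$ of the factors are $[m_1,m_2]$ or $[m_2,m_1]$, according to the sign of $\mub(L)$, and every other factor has an entry in $[G,G]$. The homomorphisms $\ell_i=\lk(L_i,\cdot\,):G\to\Z$ vanish on $[G,G]$, so
\begin{equation}\label{eq:count}
 \sum_{k=1}^n\bigl(\ell_1(\alpha_k)\ell_2(\beta_k)-\ell_1(\beta_k)\ell_2(\alpha_k)\bigr)=\mub(L).
\end{equation}

Let $S$ be the closed oriented surface obtained by gluing the sides of a $4n$-gon $P$ whose oriented boundary reads $\prod_k[\alpha_k,\beta_k]$. Take a small open disk $D$ inside $P$, and put $\Sigma=S\setminus D$. A homotopy in $Y$ from the product of commutators to $L_3$ is a map of the annulus $P\setminus D$. It descends to a map $f:\Sigma\to Y$ with $f|_{\partial D}=L_3$, which we make smooth by a homotopy fixed on the boundary. In order that $\partial\Sigma=\partial D$ as oriented curves, we give $\Sigma$ the orientation opposite to that of $S$.

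Extend $a_1$ and $a_2$ by zero to $S$. Riemann's bilinear relation for closed $1$-forms \cite[Chapter III]{FK} states that
\[
 \int_S a_1\wedge a_2=\sum_{k=1}^n\Bigl(\int_{\alpha_k}a_1\int_{\beta_k}a_2-\int_{\beta_k}a_1\int_{\alpha_k}a_2\Bigr).
\]
By \eqref{eq:periods} and \eqref{eq:count} this equals $\mub(L)$. Reversing the orientation gives the claim.
\end{proof}

\subsection{Proof of the Key Lemma}

The integral in \eqref{eq:key} does not depend on the potentials. For example, adding a closed form $\gamma$ to $\eta_{2,3}$ adds the exact form $d(\eta_{1,2}\wedge\gamma)$ to the integrand. It suffices, then, to prove \eqref{eq:key} for one choice.

Take $f:\Sigma\to Y$ from Lemma~\ref{lem:surface} and let $M=S^1\times S^1\times\Sigma$, with coordinates $s_1,s_2$ on the two circles. Then $\partial M=(S^1)^3$ as oriented manifolds. Since $f$ avoids $L_1$ and $L_2$, the map $F_L$ extends to
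\[
 L_1\times L_2\times f:M\longrightarrow\Cnf_3(\R^3).
\]
We keep the names $\omega_{i,j}$ and $\phi$ for the pullbacks to $M$.

The form $\omega_{1,2}$ comes from $S^1\times S^1$, where it is exact because $\lk(L_1,L_2)=0$. For $i=1,2$, the form $\omega_{3,i}$ comes from the product of the $i$th circle with $\Sigma$. As $H^2(\Sigma)=0$, the K\"unneth formula shows that it is cohomologous to $ds_i\wedge a_i$ for some closed $1$-form $a_i$ on $\Sigma$. Integrating over $S^1\times c$ and using \eqref{eq:gauss}, we see that $a_i$ satisfies \eqref{eq:periods}. In particular $\int_{\partial\Sigma}a_i=\lk(L_i,L_3)=0$, so $a_i$ is exact on a collar of $\partial\Sigma$. After subtracting an exact form we may assume that $a_i$ vanishes near $\partial\Sigma$. Thus there are $1$-forms $\eta_{i,j}$ on $M$ such that
\begin{equation}\label{eq:split}
 \omega_{1,2}=d\eta_{1,2},\qquad
 \omega_{2,3}=d\eta_{2,3}-ds_2\wedge a_2,\qquad
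 \omega_{3,1}=d\eta_{3,1}+ds_1\wedge a_1 .
\end{equation}
On $\partial M$ they restrict to potentials of the Green forms.

Define $\Omega$ on $M$ by \eqref{eq:Omega}, using these $\eta_{i,j}$, so that the integral in \eqref{eq:key} is $\int_{\partial M}\Omega$. By \eqref{eq:phi} and \eqref{eq:split},
\begin{align*}
 d\Omega&=\omega_{1,2}\wedge(d\eta_{2,3}-\omega_{2,3})
 +\omega_{2,3}\wedge(d\eta_{3,1}-\omega_{3,1})
 +\omega_{3,1}\wedge(d\eta_{1,2}-\omega_{1,2})\\
 &=\omega_{1,2}\wedge ds_2\wedge a_2-\omega_{2,3}\wedge ds_1\wedge a_1\\
 &=-\,ds_1\wedge ds_2\wedge a_1\wedge a_2-d(\eta_{2,3}\wedge ds_1\wedge a_1).
\end{align*}
In the last step we used that $\omega_{1,2}$ is a multiple of $ds_1\wedge ds_2$, and we substituted for $\omega_{2,3}$. The exact term integrates to zero because $a_1$ vanishes near $\partial\Sigma$. Stokes' theorem and Lemma~\ref{lem:surface} now give
\[
 \int_{\partial M}\Omega=\int_M d\Omega=-\int_\Sigma a_1\wedge a_2=\mub(L).
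\]
This is \eqref{eq:key}. \qed

\begin{remark}
In \cite{Kom2} the invariant $\mub$ is introduced through Seifert surfaces, following \cite{MM}. Starting from that description, Lemma~\ref{lem:surface} is immediate. Choose a connected Seifert surface for each component, disjoint from the other components, and let $\Sigma$ be the third one. Then $\int_\Sigma a_1\wedge a_2$ is the signed number $t$ of triple points, and $\mub=-t$ by \cite{Cochran,MM}. This is also an independent check of the sign in the lemma.
\end{remark}

\section*{Appendix: Existence of the form \texorpdfstring{$\phi$}{phi}}

We include a standard argument for \eqref{eq:phi}. Define $u:\Cnf_3(\R^3)\to(S^2)^3$ by recording the directions of $x_1-x_2$, $x_2-x_3$ and $x_3-x_1$. Three nonzero vectors with zero sum cannot all point the same way, so $u$ misses the diagonal $\Delta\cong S^2$.

Let $v_k$ be the normalized area form of the $k$th factor, and put
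\[
 \tau=v_1\wedge v_2+v_2\wedge v_3+v_3\wedge v_1 .
\]
The forms $v_k$ span $H^2((S^2)^3)$, and $\int_{(S^2)^3}v_k\wedge\tau=1=\int_\Delta v_k$ for each $k$. Hence $\tau$ is Poincar\'e dual to $\Delta$. The dual class of $\Delta$ is the image of its Thom class in $H^4\bigl((S^2)^3,(S^2)^3\setminus\Delta\bigr)$, so it vanishes on the complement of $\Delta$. Therefore $u^*\tau$, which is the right side of \eqref{eq:phi}, is exact.

\end{document}
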